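\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\ALG}{\textnormal{ALG}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vnow}{V_{\mathrm{now}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}[section]

\title{Consistent Submodular Maximization with Full Foresight:\\ A Short Proof of the Tight Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm that knows a stream in advance, but may change only a constant number of elements per arrival, cannot follow the optimum of a monotone submodular function exactly. Balkanski et al.\ recently found the best possible ratios under a cardinality constraint: $3/4$ without randomization and $\xi^\star\approx0.7942$ with it. The central step of their deterministic bound is verified in Lean, and they leave a readable proof as an open problem.

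We give short, self-contained proofs of both bounds. For the deterministic one, we show that it is always enough to blend three optimal sets with the fixed weights $1/2$, $1/4$ and $1/4$. The sets are found by a three-case argument with linear inequalities, and the blend is rounded by taking vertices of linear programs. The proof also lowers the recourse for ratio $3/4-\eps$ from $O(\eps^{-3}\log(1/\eps))$ to $O(\eps^{-2}\log(1/\eps))$. For the randomized bound, we condense the original analysis to two lemmas.
\end{abstract}

\tableofcontents
\clearpage

\section{Introduction}

In consistent submodular maximization~\citep{DFLNZ24,DFLNSZ25}, elements arrive over time, and one must keep a valuable set of at most $k$ of them while making few changes per arrival. \citet{BDF26} measured the cost of this requirement alone, by revealing the whole stream to the algorithm and lifting all limits on computation. They proved that the best ratio is then $3/4$ for deterministic algorithms and about $0.7942$ for randomized ones.

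Their deterministic algorithm rests on an object they call a \emph{certificate}: a fractional blend of optimal sets that stays good during a stretch of arrivals, with good paths leading into it and out of it. Their paper constructs certificates of quality $1/\sqrt2$. For quality $3/4$ it refers to an external Lean development and an AI-generated text, and it lists a human-readable proof as open. This is the question we answer:
\begin{quote}
\emph{Is there a short reason why a deterministic algorithm can always keep three quarters of the optimum?}
\end{quote}

\subsection{The Model}

We are given a monotone submodular function $f:2^X\to\mathbb R_{\ge0}$, a budget $k$, and the order $x_1,\dots,x_n$ in which the elements of $X$ arrive. Write $X_t=\{x_1,\dots,x_t\}$, and let $\OPT_t$ be a most valuable subset of $X_t$ of size at most $k$. A \emph{clairvoyant} algorithm sees the entire input and, with unlimited computation, chooses sets $\ALG_t\subseteq X_t$ of size at most $k$. It is judged by two criteria.
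\begin{itemize}
\item \textbf{Approximation.} It has ratio $\alpha$ if $\E[f(\ALG_t)]\ge\alpha f(\OPT_t)$ for each input and each $t$.
\item \textbf{Consistency.} It is $C$-consistent if $|\ALG_t\triangle\ALG_{t-1}|\le C$ always holds. It is \emph{consistent} if this is true for some $C$ that does not depend on the input.
\end{itemize}
We write $f(S\mid Q)=f(S\cup Q)-f(Q)$. We assume $f(\varnothing)=0$, since adding a nonnegative constant to $f$ preserves any ratio $\alpha\le1$.

\paragraph{Windows.}
Both algorithms work on one stretch of the stream at a time. A \emph{window} consists of a set $\Vnow$ of available elements, a budget $\kappa$, and nested sets $\varnothing=R_0\subseteq\dots\subseteq R_m$ of later arrivals. For each \emph{stage} $j$, fix a \emph{candidate} $O_j$ that maximizes $f(O\cup R_j)$ over $O\subseteq\Vnow$ with $|O|\le\kappa$. Put
\[
\lambda_j=f(R_j),\qquad P_j=f(O_j\cup R_j),\qquad g_j=P_j-\lambda_j .
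\]
By monotonicity, $\lambda_j$ and $P_j$ are nondecreasing in $j$. By submodularity, $g_j=\max_O f(O\mid R_j)$ is nonincreasing. In particular, $g_j\le g_0=P_0\le P_j$.

\subsection{Results and Techniques}

We prove both main results of \citet{BDF26} without using any of their lemmas. Let $\xi^\star$ be the root in $(1/2,1)$ of $\Psi(\xi)=89\xi^4-44\xi^3-19\xi^2-3\xi+1$.

\medskip\noindent
\textbf{Main Result 1 (Randomized bound; Theorems~\ref{thm:rand-hard} and~\ref{thm:rand}).}
\emph{For each $\eps\in(0,1)$, ratio $\xi^\star-\eps$ is attained by an $O(\eps^{-2})$-consistent randomized clairvoyant algorithm. Ratios above $\xi^\star$ are impossible for consistent clairvoyant algorithms, already on coverage functions.}
\medskip

Here we keep the original strategy of minimax duality followed by averaging over chains. We drop its intermediate transformations of interval families, and we replace its two-variable optimization by a polynomial factorization.

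\medskip\noindent
\textbf{Main Result 2 (Deterministic bound; Theorems~\ref{thm:det-hard} and~\ref{thm:det}).}
\emph{For each $\eps\in(0,1)$, ratio $3/4-\eps$ is attained by an $O(\eps^{-2}\log(1/\eps))$-consistent deterministic clairvoyant algorithm. Ratios above $3/4$ are impossible for consistent deterministic clairvoyant algorithms, already on coverage functions.}
\medskip

Our main contribution is the construction of certificates in Sections~\ref{sec:tools}--\ref{sec:paths}. We spend half of the budget on one candidate $O_a$, starting with $a=0$, and try to complete it with two quarters. Each quarter goes to the last stage at which it would gain enough. If this fails, the stage responsible for the failure has a candidate that is nearly as valuable as $O_a$ and does not overlap it too much. We can then move safely to that candidate and try again. The index $a$ increases with each move, so some attempt succeeds.

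Our second contribution is a deterministic rounding lemma. It replaces the concentration bounds and the special treatment of heavy elements in the original reduction.

\paragraph{Discussion.}
Figure~\ref{fig:compare} compares the two deterministic proofs. The hard instances, the notions of window, mixture and certificate, and the timing of the deterministic transitions are all due to \citet{BDF26}. We reprove what we need of them in the appendices. We did not have access to their external proof of the $3/4$ certificate. Our comparison therefore relies on their description of it, and we cannot exclude overlap in individual steps.

\begin{figure}[t]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
 & \citet{BDF26} & This paper\\
\midrule
Certificates at $3/4$ & external, checked in Lean & three cases (Lemma~\ref{lem:cases})\\
Weights of the blend & depend on the instance & $1/2,\ 1/4,\ 1/4$\\
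Rounding & random thresholds and concentration & vertices of linear programs\\
Recourse & $O(\eps^{-3}\log(1/\eps))$ & $O(\eps^{-2}\log(1/\eps))$\\
\bottomrule
\end{tabular}
\caption{The two proofs of the deterministic guarantee.}
\label{fig:compare}
\end{figure}

\paragraph{Open Problems.}
The logarithm in our recourse counts the moves of the index $a$. Do certificates with a constant number of segments always exist?

\subsection{Related Work}

\paragraph{Consistency With and Without Foresight.}
When the future is hidden, deterministic algorithms cannot beat $1/2$~\citep{DFLNZ24}. The randomized threshold is then $2/3$~\citep{DFLNSZ25}, and it falls to $2-\sqrt2$ under polynomially many queries~\citep{FZT26}. Switching solutions at a random time, as we do for Main Result~1, is an idea of \citet{DFLNSZ25}. With foresight, \citet{Agg26} attains $1-1/e-\eps$ using polynomially many queries. That algorithm repeatedly serves the latest prefix that is nearly worst off. A rule of the same kind selects the second set in the $1/\sqrt2$ certificate of \citet{BDF26}, which is the closest precursor of our construction. Their certificate also exits through the better of its two sets, as ours does.

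\paragraph{Fractional Solutions and Rounding.}
We use the directional concavity and convexity of the multilinear extension~\citep{CCPV11}, and our exit path begins with pipage steps~\citep{AS04}. Subsets that keep a proportional share of several submodular objectives appear in \citet{Udw18}, and \citet{Agg26} obtains them from basic solutions of a linear program. Our rounding lemma produces nested families of such subsets, by the counting argument for assignment programs of \citet{LST90}.

\section{The Tight Randomized Bound}

We first describe $\xi^\star$ in the form that the proofs use. The polynomial $\Phi(x)=x^4+x^3-2x^2-3x+2$ changes sign on $(0.55,0.551)$. Let $u$ be a root in this interval and set
\begin{equation}\label{eq:q}
q=u^3(1+u)=2u^2+3u-2 .
\end{equation}
Then $0.257<q<0.26$, and $\xi^\star=1/(1+q)$ (Appendix~\ref{app:constant}).

\subsection{Impossibility for Randomized Algorithms}

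\begin{theorem}\label{thm:rand-hard}
For $C\ge1$, a $C$-consistent randomized clairvoyant algorithm has ratio at most $\xi^\star+O(C/k)$ on coverage functions with budget $k$.
\end{theorem}

The instance offers three groups of singletons and then makes two of the groups worthless in two consecutive steps. Appendix~\ref{app:rand-hard} has the calculation.

\subsection{The Randomized Algorithm}

\begin{theorem}\label{thm:rand}
For each $\eps\in(0,1)$, some $O(\eps^{-2})$-consistent randomized clairvoyant algorithm has ratio $\xi^\star-\eps$.
\end{theorem}

The algorithm holds the recent arrivals together with a random candidate, which it replaces at random times (Appendix~\ref{app:rand-schedule}). Lemma~\ref{lem:robust} supplies the distribution of that candidate. It depends on one numerical inequality.

\begin{lemma}\label{lem:chain}
Let $\varphi(x,y)=1-x/y-q(1/x-1)$. If $0<w_0\le\dots\le w_n=1$, then $\sum_{i<n}\varphi(w_i,w_{i+1})\le q$.
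\end{lemma}

\begin{proof}
Let $0<x\le y\le1$ and $v=\sqrt{q/y}$. The AM--GM inequality gives $\varphi(x,y)\le1+q-2v$, and $\varphi(y,1)=1+q-v^2-q/v^2$. By~\eqref{eq:q},
\begin{equation}\label{eq:factor}
q-\varphi(x,y)-\varphi(y,1)\ \ge\ v^2+2v-2-q+\frac q{v^2}
\ =\ (v-u)^2\Bigl(1+\frac{2(1+u)}v+\frac{u(1+u)}{v^2}\Bigr).
\end{equation}
As $\varphi(1,1)=0$, this settles $n\le2$.

Take a shortest counterexample and put $w_{-1}=0$. For $0\le i<n$, deleting $w_i$ lowers the sum by
\begin{equation}\label{eq:delete}
\Bigl(1-\frac{w_{i-1}}{w_i}\Bigr)\Bigl(1-\frac{w_i}{w_{i+1}}\Bigr)-q\,\frac{1-w_i}{w_i}
\ \le\ \frac{(1-w_i)(w_i-w_{i-1}-q)}{w_i}.
\end{equation}
This amount is positive by minimality, so $w_{i-1}+q<w_i<1$. Since $q>1/4$, only $n=3$ remains.

Let $v=\sqrt{q/w_1}$. The case $i=0$ says that $\varphi(w_0,w_1)>0$, so $v<(1+q)/2<1$. Hence $w_1>4q/(1+q)^2>0.64$ and $w_2>w_1+q>0.89$. By~\eqref{eq:delete}, deleting $w_2$ lowers the sum by at most $0.055^2/0.89<0.004$. On the other hand, $w_1<1-q$ gives $v>0.588$. By~\eqref{eq:factor}, the sum after this deletion is below $q$ by at least $4\cdot0.037^2>0.005$, a contradiction.
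\end{proof}

\begin{lemma}\label{lem:robust}
In every window, some random candidate $O$ has $\E[f(O\cup R_j)]\ge\xi^\star P_j$ for all $j$.
\end{lemma}

\begin{proof}
Fix a probability vector $y$ on the stages, discard the stages with $y_j=0$, and put
\[
\bar\lambda=\sum_jy_j\lambda_j,\qquad \bar g=\sum_jy_jg_j,\qquad \mu=\max_i\sum_jy_jf(O_i\mid R_j).
\]
By the minimax theorem, it suffices to prove $\bar\lambda+\bar g\le(1+q)(\bar\lambda+\mu)$. If $\mu=0$ then $\bar g=0$. Otherwise scale $f$ so that $\mu=1$. The goal becomes $\bar g-q\bar\lambda\le1+q$.

We have $f(O_i\mid R_j)\ge(P_i-\lambda_j)^+-(\lambda_i-\lambda_j)^+$, by submodularity for $j\le i$ and by monotonicity for $j>i$. So the function $G(x)=\sum_jy_j(x-\lambda_j)^+$ satisfies $G(P_i)\le G(\lambda_i)+1$. Let $t_j=G(\lambda_j)$ and $w(t)=\sum_{j:\,t_j\le t}y_j$. The function $G$ maps $[\min_j\lambda_j,\infty)$ bijectively onto $[0,\infty)$, and its inverse is piecewise linear with slope $1/w$. Therefore
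\[
g_j\le\int_{t_j}^{t_j+1}\frac{dt}{w(t)},\qquad \lambda_j\ge\int_0^{t_j}\frac{dt}{w(t)}.
\]
Averaging over $j$ gives
\[
\bar g\le\int_0^\infty\frac{w(t)-w(t-1)}{w(t)}\,dt=1+\int_0^\infty\Bigl(1-\frac{w(t)}{w(t+1)}\Bigr)dt,
\qquad
\bar\lambda\ge\int_0^\infty\Bigl(\frac1{w(t)}-1\Bigr)dt .
\]
On $[0,\infty)$, the function $w$ is positive, nondecreasing and eventually $1$. Lemma~\ref{lem:chain} now yields
\[
\bar g-q\bar\lambda\le1+\int_0^1\sum_{i\ge0}\varphi\bigl(w(s+i),w(s+i+1)\bigr)\,ds\le1+q.\qedhere
\]
\end{proof}

\section{The Tight Deterministic Bound}

After stating the two halves of the result, we construct certificates in Sections~\ref{sec:tools}--\ref{sec:paths} and round them in Section~\ref{sec:round}.

\subsection{Impossibility for Deterministic Algorithms}

\begin{theorem}\label{thm:det-hard}
For $C\ge1$, a $C$-consistent deterministic clairvoyant algorithm has ratio at most $3/4+O(C/k)$ on coverage functions with budget $k$.
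\end{theorem}

The instance makes the algorithm trade the rows of a grid for its columns, and a quarter of the grid is uncovered when the trade is half done. See Appendix~\ref{app:det-hard}.

\subsection{Certificates with Quarter Weights}

\begin{theorem}\label{thm:det}
For each $\eps\in(0,1)$, some $O(\eps^{-2}\log(1/\eps))$-consistent deterministic clairvoyant algorithm has ratio $3/4-\eps$.
\end{theorem}

Fix a window. For $p\in[0,1]^{\{0,\dots,m\}}$, select each index $i$ independently with probability $p_i$, and let $U(p)$ be the union of the selected candidates. Define the \emph{value} and the \emph{deficit} of $p$ at stage $j$ by
\[
H_j(p)=\E[f(R_j\cup U(p))],\qquad d_j(p)=P_j-H_j(p).
\]
We call $p$ a \emph{mixture} if its coordinates sum to $1$, and \emph{safe at stage $j$} if $d_j(p)\le P_j/4$. The unit vector $\delta_i$ represents the candidate $O_i$.

\begin{definition}[\citealp{BDF26}]
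A \emph{certificate} consists of a mixture $p$, called the \emph{anchor}, that is safe at every stage, and two polygonal paths of mixtures. The \emph{entry} runs from $\delta_0$ to $p$ and is everywhere safe at stage $0$. The \emph{exit} runs from $p$ to $\delta_m$ and is everywhere safe at stage $m$.
\end{definition}

\begin{theorem}\label{thm:cert}
Every window has a certificate with the following properties.
\begin{enumerate}
\item The anchor is $p=\frac12\delta_a+\frac14\delta_b+\frac14\delta_c$ for some stages $a\le b\le c$.
\item The corners of the entry are $\delta_{a_0},\dots,\delta_{a_h},p$, where $0=a_0<\dots<a_h=a$ and $\lambda_{a_{i+1}}\ge2\lambda_{a_i}$.
\item The exit has at most three segments.
\item All corners have coordinates in $\frac14\mathbb Z$, and each segment uses at most three indices.
\end{enumerate}
\end{theorem}

If $a=m$ then $p=\delta_m$ and no exit is needed, so $m+3$ segments always suffice. Thus Theorem~\ref{thm:cert} contains the Lean-checked Theorem~7 of \citet{BDF26}.

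\subsection{Three Facts about Mixtures}\label{sec:tools}

The function $H_j$ is multilinear. Its first partial derivatives are expected marginal values of candidates, so they lie in $[0,g_j]$. Its mixed second derivatives are nonpositive by submodularity. Hence $H_j$ is concave along nonnegative directions, and it is a convex polynomial of degree at most two along each direction $\delta_i-\delta_l$. Submodularity also shows that $H_j(p)-\lambda_j$ is nonincreasing in $j$.

\begin{lemma}[Adding weight]\label{lem:add}
If $0\le w\le1-p_b$, then
\begin{align}
d_j(p+w\delta_b)&\le d_j(p)-w\,d_b(p)&&\text{for }j\le b,\label{eq:early}\\
d_j(p+w\delta_b)&\le(1-w)\,d_j(p)+w(P_j-P_b)&&\text{for }j\ge b.\label{eq:late}
\end{align}
\end{lemma}

\begin{proof}
Giving $b$ a second, independent chance $w$ of being selected raises its probability to at most $p_b+w$. So $H_j(p+w\delta_b)\ge H_j(p)+w\,\E[f(O_b\mid R_j\cup U(p))]$. For $j\ge b$, the expectation is at least $P_b-H_j(p)$ by monotonicity. For $j\le b$, submodularity bounds it below by its value at $j=b$, which is at least $d_b(p)$.
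\end{proof}

\begin{lemma}[Majority weight]\label{lem:half}
If a mixture $p$ has $p_a\ge1/2$, then $H_a\ge H_a(p)$ on the segment between $\delta_a$ and $p$.
\end{lemma}

\begin{proof}
Assume $p\ne\delta_a$. The points of the segment are $(1-t)\delta_a+t\pi$ for $0\le t\le1-p_a$, where $\pi$ is a mixture with $\pi_a=0$. At such a point, $H_a-\lambda_a=(1-t)\phi(t)+t\psi(t)$, where
\[
\phi(t)=H_a(\delta_a+t\pi)-\lambda_a,\qquad\psi(t)=H_a(t\pi)-\lambda_a .
\]
We have $\phi',\psi'\le g_a$ and $\psi\le tg_a$, and concavity gives $\phi\ge g_a+t\phi'$. Since $t\le1/2$, the derivative along the segment is
\[
-\phi+(1-t)\phi'+\psi+t\psi'\le-g_a+(1-2t)\phi'+2tg_a\le0.\qedhere
\]
\end{proof}

The third fact will bound the deficit along an edge of the simplex. There, $\alpha$ and $\beta$ bound the deficits of the two endpoints, and $r$ bounds their overlap.

\begin{lemma}[Edges]\label{lem:edge}
If $\alpha,\beta\in[0,P/4]$ and $r\le P-3\alpha-3\beta$, then $(1-t)\alpha+t\beta+t(1-t)r\le P/4$ for all $t\in[0,1]$.
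\end{lemma}

\begin{proof}
We may take $r=P-3\alpha-3\beta$, which makes the left side affine in $(\alpha,\beta)$. At the corners of $[0,P/4]^2$ it equals $P/4$ times $4t(1-t)$, $1-t^2$, $1-(1-t)^2$ or $1-2t(1-t)$. Each factor is at most~$1$.
\end{proof}

\subsection{Choosing the Anchor}

If $P_0=0$, all deficits vanish, and the anchor $\delta_0$ with a straight exit proves Theorem~\ref{thm:cert}. From now on, scale $f$ so that $P_0=1$. Call a stage $a$ \emph{admissible} if
\begin{equation}\label{eq:adm}
g_a\ge\tfrac34,\qquad P_a\ge3-2g_a,\qquad P_a\ge9-9g_a .
\end{equation}
Stage $0$ is admissible. In this subsection we fix an admissible $a$ and consider only stages $j\ge a$. Give them the allowances
\[
\sigma_a=g_a-\tfrac34,\qquad\sigma_j=P_j/4\quad(j>a),
\]
and say that $p$ \emph{serves} $j$ if $d_j(p)\le\sigma_j$. Note that $0\le\sigma_a\le P_a/4$. Serving $a$ means $H_a(p)-\lambda_a\ge3/4$, and this stricter demand will take care of all stages before $a$.

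We first show how to place the last quarter of the budget.

\begin{lemma}[The last quarter]\label{lem:last}
Let $p$ have total weight $3/4$, let $b\ge a$, and let $\tau\le P_b/3$. Suppose that $d_j(p)\le\sigma_j+\tau/4$ for all $j\ge a$, and that $p+\frac14\delta_b$ serves $a,\dots,b$. Then $p+\frac14\delta_c$ serves all $j\ge a$ for some $c\ge b$.
\end{lemma}

\begin{proof}
Let $c$ be the last stage after $b$ with $d_c(p)\ge\tau$, or $c=b$ if there is none. The stages $a,\dots,c$ are served, by~\eqref{eq:early} if $c>b$ and by hypothesis if $c=b$. For $j>c$ we have $d_j(p)<\tau\le P_c/3$. So~\eqref{eq:late} bounds the new deficit by $P_c/4+(P_j-P_c)/4=\sigma_j$.
\end{proof}

Put $y=\frac12\delta_a$, $z=\frac34\delta_a$ and $e_j=d_j(\delta_a)$. The definitions and monotonicity give
\begin{equation}\label{eq:basic}
0\le e_j\le\min\{g_j,\,P_j-P_a\},\qquad d_j(y)=\frac{g_j+e_j}2,\qquad d_j(z)=\frac{g_j+3e_j}4 .
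\end{equation}
The largest shortfall after spending half of the budget on $O_a$ is
\[
T=\max_{j\ge a}\bigl(d_j(y)-\sigma_j\bigr).
\]
The term $j=a$ shows that $4T\ge3-2g_a$. Call a stage $b\ge a$ a \emph{partner} if
\begin{equation}\label{eq:partner}
d_b(y)\ge2T\qquad\text{and}\qquad d_b(y)+P_b/3\ge4T .
\end{equation}
The first condition says that half of $O_b$ gains at least $T$. The second says that a quarter of $O_b$ leaves a shortfall of at most $P_b/12$ up to stage $b$, which is the amount Lemma~\ref{lem:last} can handle.

\begin{lemma}[Finish or move]\label{lem:cases}
Let $a$ be admissible.
\begin{enumerate}
\item[(i)] If there is a partner, then $y+\frac14\delta_b+\frac14\delta_c$ serves all $j\ge a$ for some $c\ge b\ge a$ with $P_b\ge4T$.
\item[(ii)] If there is no partner and $4T=3-2g_a$, then $P_a\ge4T$, and $z+\frac14\delta_c$ serves all $j\ge a$ for some $c\ge a$.
\item[(iii)] If there is no partner and $4T>3-2g_a$, then there is an admissible $j>a$ with $\lambda_j\ge2\lambda_a$ such that the segment from $\delta_a$ to $\delta_j$ is safe at stage $0$.
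\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i)} Let $b$ be the last partner and $d=d_b(y)$. The definition of $T$ gives $d\le T+P_b/4$. With~\eqref{eq:partner}, this yields $3T\le7P_b/12$, so $P_b\ge4T$.

We apply Lemma~\ref{lem:last} with $p=y+\frac14\delta_b$ and $\tau=4T-d\le P_b/3$. For $j\le b$, inequality~\eqref{eq:early} gives $d_j(p)-\sigma_j\le T-d/4=\tau/4$. It also shows that $p+\frac14\delta_b=y+\frac12\delta_b$ serves $j$, because $d/2\ge T$. For $j>b$ we have $d_j(y)<d$, since otherwise $j$ would be a partner. So~\eqref{eq:late} gives
\[
d_j(p)-\sigma_j\le\tfrac34d-\tfrac14P_b\le T-\tfrac14d=\tau/4 .
\]

\emph{(ii)} The bound $P_a\ge4T$ is part of~\eqref{eq:adm}. We claim that $d_j(z)\le P_j/3$ for all $j\ge a$. Otherwise, \eqref{eq:basic} gives
\[
d_j(y)+P_j/3=2d_j(z)-e_j+P_j/3>P_j-e_j\ge P_a\ge4T .
\]
Since $d_j(y)\ge d_j(z)>P_j/3$, this also gives $2d_j(y)>4T$, and $j$ would be a partner.

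Let $b$ maximize $d_b(z)-\sigma_b$, and let $\tau/4$ be the maximum. If $b>a$, the claim gives $\tau=4d_b(z)-P_b\le d_b(z)\le P_b/3$, and $z+\frac14\delta_b$ serves $a,\dots,b$ by~\eqref{eq:early}. If $b=a$, then $\tau=3-3g_a\le P_a/3$ by~\eqref{eq:adm}, and $z+\frac14\delta_a=\delta_a$ serves $a$. In both cases Lemma~\ref{lem:last} applies to $z$.

\emph{(iii)} Now $T$ is attained at some $j>a$, so $d_j(y)=T+P_j/4$. For this stage the conditions~\eqref{eq:partner} read $T\le P_j/4$ and $T\le7P_j/36$. One of them fails, so $T>7P_j/36$ and
\[
g_j\ge\frac{g_j+e_j}2=d_j(y)>\frac49P_j .
\]
Using $e_j\le P_j-1$, we get $9g_j+P_j>9$. As $P_j<9g_j/4$, it follows that $g_j>4/5$.

Next, $2g_j+2e_j-P_j=4T>3-2g_a$. Using $e_j\le P_j-P_a$ to eliminate either $e_j$ or $P_j$, we obtain
\begin{equation}\label{eq:move}
2g_j+P_j>3+2\lambda_a,\qquad 2g_j+e_j>3-2g_a+P_a\ge6-4g_a .
\end{equation}
The first inequality completes the proof that $j$ is admissible. It also gives $\lambda_j>2\lambda_a+3-3g_j\ge2\lambda_a$.

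Finally, put $\alpha=1-g_a$, $\beta=1-g_j$ and $r=g_j-e_j=f(O_a\mid R_j)$. Then $\alpha,\beta\in[0,1/4]$, and the second inequality in~\eqref{eq:move} gives $r<3g_j+4g_a-6\le1-3\alpha-3\beta$. Adding first $(1-t)\delta_a$ and then $t\delta_j$ to the zero vector, we get from~\eqref{eq:early} that
\[
d_0\bigl((1-t)\delta_a+t\delta_j\bigr)\le1-(1-t)g_a-t\bigl(g_j-(1-t)r\bigr)=(1-t)\alpha+t\beta+t(1-t)r .
\]
This is at most $1/4$ by Lemma~\ref{lem:edge}.
\end{proof}

\subsection{Entering and Leaving the Anchor}\label{sec:paths}

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
Start at $a=0$. While case~(iii) of Lemma~\ref{lem:cases} holds, follow the segment it provides and replace $a$ by $j$. This path is safe at stage $0$, and it ends at an admissible $a$ in case~(i) or~(ii). If $d_m(y)\ge2T$, let $p=y+\frac12\delta_m$, which serves all $j\ge a$ by~\eqref{eq:early}. Otherwise let $p$ be the mixture given by the lemma.

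\emph{The anchor.} It is safe at each $j>a$ because it serves $j$. For $j\le a$, we have $H_j(p)-\lambda_j\ge H_a(p)-\lambda_a\ge3/4$, while $P_j\le\lambda_j+1$. So it is safe at these stages too.

\emph{The entry.} On the segment from $\delta_a$ to $p$, Lemma~\ref{lem:half} gives $H_0\ge H_a-\lambda_a\ge H_a(p)-\lambda_a\ge3/4$. This segment completes the entry.

\emph{The exit.} If $d_m(y)\ge2T$, then $p_m\ge1/2$, and the segment from $p$ to $\delta_m$ is safe by Lemma~\ref{lem:half}. So assume $d_m(y)<2T$, that is, $g_m+e_m<4T$. We first go from $p$ to a vertex $\delta_v$, in at most two segments and without ever lowering $H_m$, so that
\begin{equation}\label{eq:vertex}
d_m(\delta_v)\le\min\{e_m,\ P_m-4T\}.
\end{equation}
Recall that along any segment parallel to an edge of the simplex, $H_m$ is convex of degree at most two. Its slope at the midpoint therefore has the sign of the difference of its endpoint values, and it does not decrease from the midpoint to the better endpoint.

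In case~(i), $p$ is the midpoint of $y+\frac12\delta_b$ and $y+\frac12\delta_c$. Go to the better of these, say $y+\frac12\delta_i$, and then to the better of $\delta_a$ and $\delta_i$. Since $d_m(\delta_i)\le P_m-P_i$ and $P_i\ge P_b\ge4T$, we get~\eqref{eq:vertex}.

In case~(ii), $p=\frac34\delta_a+\frac14\delta_c$. If the slope of $H_m$ at $p$ in the direction $\delta_c-\delta_a$ is nonpositive, go to $\delta_a$. Otherwise go to $\delta_c$. The slope is then positive all the way, including at the midpoint of the edge, so $\delta_c$ is better than $\delta_a$. Since $e_m\le P_m-P_a\le P_m-4T$, we again get~\eqref{eq:vertex}.

Let $\alpha=d_m(\delta_v)$, so that $0\le\alpha\le d_m(p)\le P_m/4$. Adding the two bounds in~\eqref{eq:vertex} gives $2\alpha<P_m-g_m$. Thus $r=g_m-\alpha$ is less than $P_m-3\alpha$. By~\eqref{eq:early} and Lemma~\ref{lem:edge},
\[
d_m\bigl((1-t)\delta_v+t\delta_m\bigr)\le(1-t)\,d_m\bigl((1-t)\delta_v\bigr)=(1-t)\alpha+t(1-t)r\le P_m/4 .
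\]
So the segment from $\delta_v$ to $\delta_m$ completes the exit. Properties 1--4 hold by construction.
\end{proof}

\subsection{Rounding a Certificate}\label{sec:round}

To turn mixtures into sets, we replace weight $t$ on $O_i$ by a subset $O_i(t)$ holding about a $t$ fraction of it. These subsets will be nested, so that walking along a segment changes few elements. In the next lemma the $O_i$ are arbitrary sets, and $U(p)$ is their random union as before.

\begin{lemma}[Nested rounding]\label{lem:round}
Consider finitely many sets $O_i$ of size at most $\kappa$, an integer $D\ge1$, and $M$ \emph{tests} $(Q,p)$. In each test, $Q$ is a set, and $p$ has at most three nonzero coordinates, all multiples of $1/D$. There are chains
\[
\varnothing=O_i(0)\subseteq O_i(1/D)\subseteq\dots\subseteq O_i(1)=O_i,\qquad|O_i(t)|\le t\kappa+D+4M,
\]
such that $S(p)=\bigcup_iO_i(p_i)$ satisfies $f(Q\cup S(p))\ge\E[f(Q\cup U(p))]$ in every test.
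\end{lemma}

\begin{proof}
We treat the indices one at a time. In every test, we replace the random contribution of $i$ by the fixed set $O_i(p_i)$ without lowering the expected value. In a test with $p_i>0$, the union $Y$ of $Q$ with the current contributions of the other indices takes at most four values. So it suffices to meet at most $4M$ requirements of the form
\begin{equation}\label{eq:req}
f(O_i(p_i)\mid Y)\ge p_i\,f(O_i\mid Y).
\end{equation}
Order $O_i$, and let $w_Y(e)\ge0$ be the marginal value of $e$ given $Y$ and the elements before $e$. By submodularity, $f(S\mid Y)\ge\sum_{e\in S}w_Y(e)$ for $S\subseteq O_i$, with equality for $S=O_i$. Take variables $x_{e,l}\ge0$, for $e\in O_i$ and $1\le l\le D$, subject to
\[
\sum_lx_{e,l}=1,\qquad\sum_ex_{e,l}=\frac{|O_i|}D,\qquad\sum_e\sum_{l\le p_iD}w_Y(e)\,x_{e,l}=p_i\,f(O_i\mid Y).
\]
There is one equation for each $e$, each $l$ and each requirement, respectively. The constant $1/D$ is a solution, so this polytope has a vertex. A vertex has at most $|O_i|+D+4M$ nonzero coordinates. Every element accounts for at least one of them, so at most $D+4M$ elements have more than one.

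Let $O_i(t)$ consist of the elements $e$ with $x_{e,l}>0$ for some $l\le tD$. The third family of equations gives~\eqref{eq:req}. The second shows that $O_i(t)$ contains at most $t|O_i|$ elements with a single nonzero coordinate.
\end{proof}

It remains to schedule the changes. A window can be thinned to $O(1/\eps)$ stages, after which the doubling in Theorem~\ref{thm:cert} leaves $O(\log(1/\eps))$ segments. Each rounded segment costs $O(k)$ changes, and these are spread over $\Theta(\eps^2k)$ arrivals. Appendix~\ref{app:det-schedule} gives the details and proves Theorem~\ref{thm:det}.

\section*{AI Disclosure}

This paper, including its proofs, was written by an AI model. The proofs use no computer search and have not been checked in a proof assistant.

\appendix

\section{Remaining Proofs for the Randomized Bound}

The arguments in both appendices are adapted from \citet{BDF26}.

\subsection{The Constant}\label{app:constant}

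The polynomial $\Psi$ is convex on $[1/2,1]$ and $\Psi(1/2)<0<\Psi(1)$, so it has exactly one root there. Substituting $q=2u^2+3u-2$ and expanding gives
\[
(1+q)^4\,\Psi\Bigl(\frac1{1+q}\Bigr)=q^4+q^3-22q^2-87q+24=\Phi(u)\,(16u^4+80u^3+112u^2+60u+59)=0 .
\]
Since $0<q<1$, that root is $1/(1+q)$.

\subsection{The Hard Instance}\label{app:rand-hard}

\begin{proof}[Proof of Theorem~\ref{thm:rand-hard}]
Let $w=u^2(1+u)$, so that $0<w<u$ and $uw=q$. Take three disjoint groups of $k$ points, with point weights $1$, $u$ and $w$. All singletons arrive first. Then the first group arrives as a single set, and then the second group does.

Let $k\alpha_0,k\alpha_1,k\alpha_2$ be the expected numbers of singletons held from the three groups just before the last two arrivals. At most $2C$ singletons are added later. At the last three times, the optimum is at least $k$, $k(1+u)-1$ and $k(1+u+w)-2$. Hence, up to errors $O(C/k)$, a ratio $\rho$ requires
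\[
\alpha_0+u\alpha_1+w\alpha_2\ge\rho,\qquad1+u\alpha_1+w\alpha_2\ge\rho(1+u),\qquad1+u+w\alpha_2\ge\rho(1+u+w).
\]
Multiply by $w$, $w/u-w$ and $1-w/u$, add, and use $\alpha_0+\alpha_1+\alpha_2\le1$. The result is
\[
1+u-w+O(C/k)\ge\rho\,(1+u+w-uw-w^2/u)=\rho\,(1+q)(1+u-w),
\]
where the equality follows from~\eqref{eq:q}. So $\rho\le\xi^\star+O(C/k)$. To remove the weights, round them to multiples of $1/k$, which changes every value by $O(1)$, and split each point into copies of equal weight.
\end{proof}

\subsection{The Random Schedule}\label{app:rand-schedule}

\paragraph{Common setup.}
Both algorithms use the parameters
\[
N=\lceil20/\eps\rceil,\qquad\eta=1/N,\qquad\ell=\lfloor\eta^2k\rfloor,\qquad B=4N\ell,\qquad\kappa=\lfloor(1-9\eta)k\rfloor .
\]
Recomputing the optimum at every step is $2k$-consistent, so we may assume $k\ge N^2$. Then $\ell\ge\eta^2k/2$ and $\kappa\ge(1-10\eta)k$. For $i\ge0$, \emph{block} $i$ consists of the times $iB<t\le(i+1)B$. It is divided into $4N$ \emph{slots} of length $\ell$. For planning purposes, we extend the stream by dummy elements of zero marginal value.

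The output is the union of a \emph{core} of at most $\kappa+\eta k$ elements and a \emph{buffer} holding the last $2B\le8\eta k$ arrivals. So it has size at most $k$, and the buffer causes at most two changes per step. For $s\le t$,
\begin{equation}\label{eq:bench}
\max_{O\subseteq X_s,\,|O|\le\kappa}f\bigl(O\cup(X_t\setminus X_s)\bigr)\ \ge\max_{S\subseteq X_t,\,|S|\le\kappa}f(S)\ \ge\ (1-10\eta)f(\OPT_t).
\end{equation}
For the first inequality, take $O=S\cap X_s$. For the second, order $\OPT_t$ greedily, so that the marginal values are nonincreasing, and keep at most the first $\kappa$ elements.

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Draw $A_i$ by Lemma~\ref{lem:robust} from the window with $\Vnow=X_{iB}$ and the sets $X_t\setminus X_{iB}$ for $iB\le t\le(i+2)B$. In block $0$, the core is $A_0=\varnothing$ and the buffer holds every arrival. In block $i\ge1$, choose a slot uniformly and independently. During this slot, delete $A_{i-1}$ from the core and then insert $A_i$, making at most $\lceil2\kappa/\ell\rceil=O(\eps^{-2})$ changes per step.

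Fix a time $t$ in block $i$. With probability $1-\eta/4$ it lies outside the chosen slot. The core is then $A_{i-1}$ or $A_i$, and which of the two it is does not depend on the samples. The buffer contains $X_t\setminus X_{(i-1)B}$. Lemma~\ref{lem:robust} and~\eqref{eq:bench} therefore give ratio $(1-\eta/4)(1-10\eta)\xi^\star\ge\xi^\star-\eps$.
\end{proof}

\section{Remaining Proofs for the Deterministic Bound}

\subsection{The Hard Instance}\label{app:det-hard}

\begin{proof}[Proof of Theorem~\ref{thm:det-hard}]
Take a $k\times k$ grid and give each column a list of $k$ private points. The $k$ rows arrive first. Then, in round $j=1,\dots,k$, each column arrives as a set that also contains its first $j$ private points. During round $j$, the optimum is at least $k(k+j-1)$, and a solution with $xk$ rows covers at most
\[
k^2(1-x+x^2)+(1-x)kj
\]
points. Suppose that the algorithm has ratio at least $3/4$. Just after the rows have arrived, $x\ge3/4$. At the end $x<1/2$, since otherwise it covers at most $5k^2/4$ points, against an optimum of $2k^2$. At the first time during the rounds with $x<1/2$, consistency gives $x\ge1/2-C/k$. The displayed bound is then at most $(3/4+C/k)\,k(k+j)$, so the ratio is at most $(3/4+C/k)(1+1/k)$.
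\end{proof}

\subsection{The Deterministic Schedule}\label{app:det-schedule}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
For $\eps\ge3/4$ the empty set suffices. Otherwise use the setup of Appendix~\ref{app:rand-schedule}. By recomputing the optimum for smaller $k$, we may assume $k\ge KN^2\log N$ for a large absolute constant $K$.

\emph{Windows.}
In block $i$, let \emph{transition} $i$ be the first slot $(s_i,s_i+\ell]$ with $f(\OPT_{s_i+\ell})\le(1+\eta)f(\OPT_{s_i})$. If no slot qualifies, take the last one. Window $i$ has $\Vnow=X_{s_i}$. Let $A_i$ be its candidate $O_0$, and let $V_i=f(A_i)$. Note that $V_i\le V_{i+1}$.

We choose its stages among the sets $R(t)=X_t\setminus X_{s_i}$ for $s_i\le t\le s_{i+1}$. Start with $\varnothing$. While the last chosen set has value below $3V_i$, choose the first later set whose value is larger by at least $\eta V_i$, stopping if there is none. Finally append $R_m=R(s_{i+1})$. Then $m\le3N+1$, and $\eta V_i\le\lambda_j<3V_i$ for $1\le j\le m-2$. By the doubling property, the certificate of Theorem~\ref{thm:cert} has $O(\log N)$ segments.

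Add $A_{i+1}$ as a further set $O_{m+1}$, and extend the exit by the segment from $\delta_m$ to $\delta_{m+1}$. By~\eqref{eq:bench}, $P_m\ge V_{i+1}$. On the new segment, at least one of $O_m$ and $O_{m+1}$ is selected with probability $1-t(1-t)\ge3/4$. Hence $H_m\ge\frac34V_{i+1}$ on the whole extended exit, while $H_0\ge\frac34V_i$ on the entry.

\emph{Rounding.}
Cut each segment into $N$ equal pieces. For a piece from $p$ to $p'$, let $p\wedge p'$ be the coordinatewise minimum. Create the test $(R_0,p\wedge p')$ if the piece is on the entry, and $(R_m,p\wedge p')$ if it is on the extended exit. Also test the anchor with every $R_j$. Apply Lemma~\ref{lem:round} to these $M=O(N\log N)$ tests, with $D=4N$. If $K$ is large enough, every endpoint $p$ of a piece has
\[
|S(p)|\le\kappa+3(D+4M)\le\kappa+\eta k .
\]

Traverse a piece by deleting elements from $S(p)$ down to $S(p\wedge p')$, and then inserting elements up to $S(p')$. All sets on the way obey the same size bound and contain $S(p\wedge p')$. Passing from $p$ to $p\wedge p'$ removes total weight at most $\eta$, and removing weight $w$ from $O_l$ costs at most $wf(O_l)$ in value. Thus every set on the entry has value at least $(\frac34-\eta)V_i$. Every set on the extended exit, together with $R_m$, has value at least $(\frac34-\eta)V_{i+1}$. Along one segment at most three coordinates vary, each monotonically. As the chains are nested, the segment takes at most $3\kappa$ operations.

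\emph{The algorithm.}
The rounded exit of window $i-1$ ends exactly at $A_i$, where the rounded entry of window $i$ begins. During transition $i$, the core follows this exit and then this entry at an even pace. In transition $0$, inserting $A_0$ into the empty core takes the place of the exit. The core then stays at the rounded anchor of window $i$ until time $s_{i+1}$. All elements used have arrived by time $s_i$, and each step makes $O(\kappa\log N/\ell)=O(\eps^{-2}\log(1/\eps))$ changes.

\emph{Value between transitions.}
Let $s_i+\ell\le t\le s_{i+1}$, and let $R_j$ be the last chosen set contained in $R(t)$. The buffer contains $R(t)$. Write $P(t)$ for the left side of~\eqref{eq:bench} with $s=s_i$. Monotonicity and submodularity give $V_i\le P(t)\le f(R(t))+g_j$. If $\lambda_j\ge3V_i$, then $f(R(t))\ge3g_j$, so the buffer alone is worth at least $\frac34P(t)$. Otherwise $f(R(t))<\lambda_j+\eta V_i$, so $P_j\ge(1-\eta)P(t)$, and the anchor test gives $f(\ALG_t)\ge\frac34P_j$. In both cases, \eqref{eq:bench} shows that the ratio is at least $\frac34(1-\eta)(1-10\eta)\ge\frac34-\eps$.

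\emph{Value during transitions.}
During transition $0$, the buffer holds every arrival. At a time $t$ in transition $i\ge1$, it contains $X_t\setminus X_{(i-1)B}$, and in particular the set $R_m$ of window $i-1$. Hence
\[
f(\ALG_t)\ge(\tfrac34-\eta)V_i\ge(\tfrac34-\eta)(1-10\eta)f(\OPT_{s_i}).
\]
If the slot qualified, then $f(\OPT_t)\le(1+\eta)f(\OPT_{s_i})$, and the ratio is at least $\frac34-12\eta\ge\frac34-\eps$. If no slot qualified, then $f(\OPT_t)\ge(1+\eta)^{4N-1}f(\OPT_{iB})\ge4f(\OPT_{iB})$. Subadditivity then gives
\[
f(\ALG_t)\ge f(X_t\setminus X_{iB})\ge f(\OPT_t)-f(\OPT_{iB})\ge\tfrac34f(\OPT_t).\qedhere
\]
\end{proof}

\end{document}
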